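\documentclass[12pt]{iopart}
\usepackage{amssymb}
\usepackage{iopams}

\begin{document}

\title[]{On continuous measurement of work and time reversal in quantum fluctuation-dissipation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quantum system with a time-dependent Hamiltonian, a continuous measurement of power is constructed whose whole record, back-action included, obeys the classical Bochkov-Kuzovlev-Crooks relation exactly at any measurement strength. The work-rate operators of the Jordan ordering rule are shown to violate this relation. A second version of the meter needs no knowledge of the system's own Hamiltonian. No meter of that kind can be both exact and of finite duration: its error after time $\theta$ can fall as $\exp(-e^{\gamma\theta})$ for every $\gamma<\pi k_BT/\hbar$, but for no $\gamma>\pi k_BT/\hbar$.
\end{abstract}

\vspace{2pc}\noindent{\it Keywords}\,: generalized fluctuation-dissipation relations, quantum fluctuation theorems, continuous quantum measurements, time reversal

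\section{Introduction}

In classical mechanics, reversibility of motion restricts the whole history of the work done by external forces. Let the Hamiltonian $H(t)=H_0-h(t)$ be varied during $0\le t\le\tau$, and let $K(t)$ be the energy whose change is counted as work. This is either the full energy, $K=H(t)$, or the internal energy, $K=H_0$. Denote by $w(t)$ the rate of change of $K$ along the motion and by $W$ its time integral. For the canonical initial state $e^{\beta[F(0)-K(0)]}$, with $\beta=1/T$, the probabilities of histories obey the fluctuation-dissipation relation (FDR) \cite{bk,crooks}
\begin{eqnarray}
\mathcal{P}(dw)=e^{\beta(W-\Delta F)}\,\tilde{\mathcal{P}}(d\tilde w)\,,\qquad \tilde w(t)=-w(\tau-t)\,. \label{fdr}
\end{eqnarray}
Here $\tilde{\mathcal{P}}$ refers to the reversed experiment, started from the canonical state of $K(\tau)$, and $\Delta F=F(\tau)-F(0)$. Integration gives the Bochkov-Kuzovlev and Jarzynski equalities \cite{bk,jar},
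\begin{eqnarray}
\langle e^{-\beta W}\rangle=e^{-\beta\Delta F}\,. \label{je}
\end{eqnarray}

In quantum theory the relation for $W$ alone survives if $W$ is the difference of two projective energy measurements \cite{cht}. This gives no history $w(t)$, and it requires access to the entire system. Kuzovlev \cite{k13} therefore looked for time-local operators of the work rate. He found operators that satisfy Eq.\ref{je} under Jordan-symmetrized chronological ordering, and asked whether this extends to the FDR that use time reversal. His earlier attempt \cite{k05} had ended with a nonlocal relation between the direct and reversed processes.

Later studies of actual measurements also fell short of Eq.\ref{fdr}. Repeated or continuous measurement of the power $\dot H$ in general violates even Eq.\ref{je} \cite{vwt}. Reading the work from the control device, without knowing the Hamiltonian, has given an inequality in place of Eq.\ref{je} \cite{bs}. Measuring the Heisenberg operator of energy change gives relations with corrections that depend on the system's dynamics \cite{ehr,cep}.

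Below we show that the answer to the question of \cite{k13} is negative for the operators found there (Sec.2). We then construct a continuous measurement for which Eq.\ref{fdr} holds as it stands, with true probabilities and for either choice of $K$ (Secs.3 and 4). Finally, we construct a meter that only retimes the external forces, and find the sharp limit on how fast any exact meter can finish when $H_0$ is unknown (Sec.5).

\section{Preliminary discussion. Jordan ordering and time reversal}

We put $\hbar=k_B=1$. The Hilbert space has any finite dimension, and $H(t)$ is continuously differentiable. The ordinary power operator is
\begin{eqnarray}
P(t)=\dot K(t)+i[H(t),K(t)]\,. \label{pow}
\end{eqnarray}
Let $\Theta$ be the antiunitary time reversal and $A^{\rm T}=\Theta A^\dagger\Theta^{-1}$. This operation is linear, reverses products, and satisfies $\langle\Theta n|A^{\rm T}|\Theta m\rangle=\langle m|A|n\rangle$. The reversed experiment has
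\begin{eqnarray}
\tilde H(t)=H(\tau-t)^{\rm T},\qquad \tilde K(t)=K(\tau-t)^{\rm T}, \label{rev}
\end{eqnarray}
and therefore $\tilde P(t)=-P(\tau-t)^{\rm T}$.

Under Jordan ordering, the generating function of the time integral of an operator $J(t)$ is $\Xi(\lambda)=\Tr\rho(\tau)$, where
\begin{eqnarray}
\dot\rho=-i[H,\rho]-\frac{\lambda}{2}\,(J\rho+\rho J)\,. \label{jor}
\end{eqnarray}
Both operators of \cite{k13} are fixed by demanding that $e^{-\beta K(t)}$ solve this equation at $\lambda=\beta$. In the eigenbasis of $K(t)$, with $\omega_{\mu\nu}=K_\mu-K_\nu$, they read
\begin{eqnarray}
J_{\mu\nu}=\frac{\tanh(\beta\omega_{\mu\nu}/2)}{\beta\omega_{\mu\nu}/2}\,P_{\mu\nu}\,. \label{kop}
\end{eqnarray}
Eq.\ref{fdr} would require $\Xi(\lambda)=e^{-\beta\Delta F}\,\tilde\Xi(\beta-\lambda)$.

To test this, take a resonantly driven two-level system,
\[
K=H_0=\frac{\omega}{2}\,\sigma_z\,,\qquad H(t)=H_0+\frac{\Omega}{2}\,(\sigma_x\cos\omega t+\sigma_y\sin\omega t)\,,
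\]
with $\omega,\Omega>0$ and $\Theta$ the complex conjugation. The reversed drive differs only by a rotation about the $z$ axis, so $\tilde\Xi=\Xi$ and $\Delta F=0$. In the rotating frame the Hamiltonian is $\Omega\sigma_x/2$ and $J=\alpha T\Omega\sigma_y$, where $\alpha=\tanh(\beta\omega/2)$. With $\rho=(n_0+n_y\sigma_y+n_z\sigma_z)/2$ and $\nu=\alpha\lambda/\beta$, Eq.\ref{jor} becomes
\[
\dot n_0=-\nu\Omega n_y\,,\qquad \dot n_y=-\Omega(n_z+\nu n_0)\,,\qquad \dot n_z=\Omega n_y\,.
\]
The initial values are $(n_0,n_y,n_z)=(1,0,-\alpha)$, which gives
\begin{eqnarray}
\Xi(\lambda)=1-\nu(\alpha-\nu)\,\frac{1-\cos(\Omega\tau\sqrt{1-\nu^2}\,)}{1-\nu^2}\,. \label{rabi}
\end{eqnarray}
We have $\Xi(\beta)=1$, as intended in \cite{k13}. But for $\Omega\tau=2\pi$ one finds $\Xi'(0)=0$ and $\Xi'(\beta)>0$, so the reversal symmetry fails at every temperature. Nor does $\Xi$ belong to a probability distribution: by Jensen's inequality, zero mean together with $\Xi(\beta)=1$ would force $\Xi\equiv1$.

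The same example covers the full energy. If $S(t)$ is the unitary generated by $H(t)-H_0$, then the change $\rho\to S^\dagger\rho S$ turns the problem into one whose Hamiltonian and counted energy both equal $S^\dagger H_0S$, with the same $\Xi$ and $\tilde\Xi$.

\section{Continuous observation by a tape of pointers}

We now replace the ordering rule by an explicit meter. It is a continuum of pointers, or ``tape'', with readings $w(y)$ and conjugate momenta $\eta(y)$,
\[
[w(y),\eta(y')]=i\delta(y-y')\,,\qquad -\ell\le y\le\tau+\ell\,.
\]
The system is coupled to the tape only through
\begin{eqnarray}
p(t)=\int k(t-y)\,\eta(y)\,dy\,,\qquad 0\le t\le\tau\,. \label{pt}
\end{eqnarray}
The kernel $k$ is smooth and even, has unit integral, and vanishes outside $[-\ell,\ell]$. Thus $\ell>0$ is the time resolution, and it may be as small as desired. All $p(t)$ commute and are conserved. Hence in the momentum representation the joint evolution is a unitary $U[p]$ of the system that depends on the function $p(t)$.

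For a precise definition, let $L=\tau+2\ell$ and expand in the functions $e_j(y)=\sqrt{2/L}\,\cos[j\pi(y+\ell)/L]$:
\[
w(y)=\frac WL+\sum_{j\ge1}w_je_j(y)\,,\qquad \eta(y)=c+\sum_{j\ge1}\eta_je_j(y)\,.
\]
Then $(W,c)$ and $(w_j,\eta_j)$ are independent canonical pairs, $W=\int w\,dy$, and
\[
p(t)=c+p'(t)\,,\qquad p'(t)=\sum_{j\ge1}k_j\eta_je_j(t)\,,
\]
where the Fourier coefficients $k_j$ of $k$ decrease rapidly. The record is the sequence of outcomes $(W,w_1,w_2,\dots)$ found after the interaction. Its reversal $\tilde w(y)=-w(\tau-y)$ means $W\to-W$ and $w_j\to(-1)^{j+1}w_j$.

In both experiments the tape starts in the product state $\phi(W)\prod_j\chi(w_j)$. The function $\chi$ is even and has finite momentum variance, so $p(t)$ is almost surely continuous. The density $g=|\phi|^2$ is required to satisfy
\begin{eqnarray}
g(W)=e^{\beta W}g(-W)\,. \label{g}
\end{eqnarray}
The main example is the \emph{Gaussian tape}. Its wave functions are real Gaussians, such that initially $w(y)$ is white noise of intensity $D$ and mean $\beta D/2$. The mean is only a choice of the zero of the scale, and can be added after the experiment. For this tape $p(t)$ has zero mean and variance
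\begin{eqnarray}
\delta^2=\frac{1}{4D}\int k^2\,dy\,. \label{del}
\end{eqnarray}
Small $D$ means a strong measurement and large $D$ a weak one.

Suppose that the coupling has the two properties
\begin{eqnarray}
U[p+c]=e^{-icK(\tau)}\,U[p]\,e^{icK(0)}\qquad (c={\rm const})\,, \label{cov}\\
U[p]^{\rm T}=\tilde U[\tilde p]\,,\qquad \tilde p(t)=-p(\tau-t)\,, \label{tr}
\end{eqnarray}
where $\tilde U$ belongs to the reversed experiment and obeys its own version of Eq.\ref{cov}. Let $|n\rangle$ and $|m\rangle$ be eigenbases of $K(0)$ and $K(\tau)$, with eigenvalues $K_n$ and $K'_m$, and put $\Delta_{mn}=K'_m-K_n$. These bases serve only to compute a trace; the system's energy is never measured.

By Eq.\ref{cov}, $\langle m|U[p]|n\rangle=e^{-ic\Delta_{mn}}\langle m|U[p']|n\rangle$. The first factor shifts $W$, and the second acts only on the remaining modes. The tape vector that accompanies $n\to m$ is therefore
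\[
\phi(W-\Delta_{mn})\otimes\psi_{mn}\,,\qquad \psi_{mn}=\langle m|U[p']|n\rangle\prod_j\chi(w_j)\,.
\]
Let $\mu_{mn}$ be the unnormalized joint distribution of $w_1,w_2,\dots$ in $\psi_{mn}$. The record has the distribution
\begin{eqnarray}
\mathcal{P}=\sum_{m,n}e^{\beta[F(0)-K_n]}\;g(W-\Delta_{mn})\,dW\;\mu_{mn}\,. \label{law}
\end{eqnarray}

Let $R$ be the unitary that reverses the signs of $w_j$ and $\eta_j$ for all even $j\ge2$. It preserves the initial state of the tape and takes $p'$ to $\tilde p'$. By Eq.\ref{tr}, the reversed transition $\Theta|m\rangle\to\Theta|n\rangle$ is accompanied by $\phi(W+\Delta_{mn})\otimes R\psi_{mn}$. Evaluated on the reversed record, the reversed distribution is thus
\[
\sum_{m,n}e^{\beta[F(\tau)-K'_m]}\;g(-W+\Delta_{mn})\,dW\;\mu_{mn}\,.
\]
By Eq.\ref{g}, each term of Eq.\ref{law} is $e^{\beta(W-\Delta F)}$ times the corresponding term here. \emph{Hence Eqs.\ref{cov} and \ref{tr} imply the FDR (\ref{fdr}) for the entire record.} It remains to find a continuous coupling with these properties that records the power.

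\section{Work meter of finite duration}

\subsection{Derivation of the coupling operator}

Let the joint Hamiltonian be $H(t,p(t))$, where $H(t,p)$ is to be found and $H(t,0)=H(t)$. The tape then moves at the rate $k(t-y)\,\partial_pH(t,p)$, while the counted energy changes at the rate $\dot K+i[H(t,p),K]$. The usual choice $H+pP$ makes these two rates differ at first order in $p$, because it leaves unrecorded the energy supplied by the meter. We demand instead that they agree:
\begin{eqnarray}
\partial_pH(t,p)=\dot K(t)+i[H(t,p),K(t)]\,. \label{req}
\end{eqnarray}
One more differentiation in $p$ gives $\partial_pH=e^{-ipK}Pe^{ipK}$. The unique solution of Eq.\ref{req} is therefore
\begin{eqnarray}
H(t,p)&=&H(t)+\int_0^pe^{-iaK(t)}P(t)\,e^{iaK(t)}\,da \label{ham}\\
&=&e^{-ipK}He^{ipK}+\int_0^pe^{-iaK}\dot K\,e^{iaK}\,da\,. \label{ham2}
\end{eqnarray}
This is the required coupling. It is Hermitian, uses only the instantaneous operators, and does not contain the temperature. It vanishes whenever $P(t)=0$.

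Integrating the Heisenberg equation of the tape and using Eq.\ref{req}, we obtain the operator identity
\begin{eqnarray}
w_{\rm out}(y)=w(y)+\int_0^\tau k(t-y)\,\frac{dK_{\rm H}(t)}{dt}\,dt\,, \label{io}
\end{eqnarray}
where $K_{\rm H}(t)$ is $K(t)$ in the Heisenberg picture of the joint evolution. The output is the input noise plus the smoothed rate of the actual energy change. This holds for every initial state, coherent or not. The element $y$ of the tape stops interacting by the time $y+\ell$ and can be read then, so the record is available in real time.

The disturbance is controlled by $\delta$. Eq.\ref{ham} gives $\|H(t,p)-H(t)\|\le|p|\,\|P(t)\|$, and hence
\begin{eqnarray}
\|U[p]-U[0]\|\le\int_0^\tau|p(t)|\,\|P(t)\|\,dt\,. \label{duh}
\end{eqnarray}
If the record is ignored, the final state is the average of $U[p]\rho U[p]^\dagger$ over $p$. For the Gaussian tape its trace distance from the unobserved final state is thus at most
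\begin{eqnarray}
\delta\int_0^\tau\|P(t)\|\,dt\,, \label{dist}
\end{eqnarray}
for every $\rho$. The dimension of the system does not enter, and $\delta\to0$ as $D\to\infty$. By Eq.\ref{law}, the total reading $W$ is the sum of an independent Gaussian variable and a variable $\Delta_{mn}$. The distribution of the latter lies within the total variation distance (\ref{dist}) of the usual two-measurement distribution.

\subsection{Fluctuation-dissipation relations for the record}

Duhamel's formula gives $i(\partial_te^{-icK})e^{icK}=\int_0^ce^{-iaK}\dot Ke^{iaK}da$. Eq.\ref{ham2} then yields
\[
H(t,p+c)=e^{-icK}H(t,p)\,e^{icK}+i(\partial_te^{-icK})\,e^{icK}\,.
\]
This is the transformation of a Hamiltonian under $\psi\to e^{-icK(t)}\psi$, which proves Eq.\ref{cov}. Next, Eqs.\ref{rev} and \ref{ham} give
\[
H(\tau-t,p)^{\rm T}=\tilde H(t)-\int_0^pe^{ia\tilde K}\tilde P\,e^{-ia\tilde K}\,da=\tilde H(t,-p)\,.
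\]
Since the operation T reverses the order of factors in the chronological exponential, Eq.\ref{tr} follows. \emph{Consequently the record of the meter (\ref{ham}) obeys Eq.\ref{fdr} exactly, for every protocol, resolution $\ell$ and noise intensity $D$.} The reversed experiment uses the same rule (\ref{ham}) and the same tape.

Other observables $Q_a$, with $Q_a^{\rm T}=\epsilon_aQ_a$ and $\epsilon_a=\pm1$, may be monitored at the same time. They need not commute with each other or with $H$. Give each a Gaussian tape $q_a(y)$ of zero mean, whose momenta define a force $f_a(t)$ as in Eq.\ref{pt}. In Eqs.\ref{pow} and \ref{ham} replace $H(t)$ by $H(t)+\sum_af_a(t)Q_a$, keeping $K(t)$ unchanged. The tape $q_a$ then records $e^{-ipK}Q_ae^{ipK}$, which reduces to $Q_a$ as $\delta\to0$.

The derivation of Eqs.\ref{io}, \ref{cov} and \ref{tr} applies for each realization of the forces, with $\tilde f_a(t)=\epsilon_af_a(\tau-t)$. Including this reflection in $R$, we get from Sec.3
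\begin{eqnarray}
\mathcal{P}(dw,dq)=e^{\beta(W-\Delta F)}\,\tilde{\mathcal{P}}(d\tilde w,d\tilde q)\,,\qquad \tilde q_a(y)=\epsilon_aq_a(\tau-y)\,. \label{joint}
\end{eqnarray}
This is a joint FDR for arbitrary continuously observed variables, and it has the classical form.

The work record also defines an ordering rule. For real $u(y)$, the operator $\exp(i\int uw\,dy)$ shifts $\eta$ by $u$. The product of the two Gaussian wave functions at $\eta\pm u/2$ equals the original density of $\eta$ times the characteristic functional of the input noise. With $\lambda=-iu$ we find
\begin{eqnarray}
\left\langle e^{-\int\lambda w\,dy}\right\rangle=e^{(D/2)\int\lambda(\lambda-\beta)\,dy}\;\Xi[\lambda]\,,\qquad \Xi[\lambda]=\overline{\Tr\rho(\tau)}\,, \label{gf}\\
\dot\rho=-iH(t,p-iv/2)\,\rho+i\rho\,H(t,p+iv/2)\,. \label{ord}
\end{eqnarray}
Here $v(t)=\int k(t-y)\lambda(y)\,dy$, and the bar averages over the Gaussian process $p(t)$. For complex $z$, the norm of $H(t,p+z)-H(t,p)$ does not depend on the real $p$. Hence $\Xi$ is entire in the amplitude of $\lambda$, and Eq.\ref{gf} extends to real $\lambda$.

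The noise factor in Eq.\ref{gf} is invariant under $\lambda(y)\to\beta-\lambda(\tau-y)$. Eq.\ref{fdr} therefore gives
\begin{eqnarray}
\Xi[\lambda(y)]=e^{-\beta\Delta F}\;\tilde\Xi[\beta-\lambda(\tau-y)]\,. \label{gen}
\end{eqnarray}
No trace of the offset $\beta D/2$ remains here, and the same apparatus serves at all temperatures.

\subsection{Comparison with earlier results}

The generating functional of a detector coupled through its momentum has the general form found in \cite{nk}. The particular feature of Eq.\ref{ord} is the nonlinear coupling, whose matrix elements are
\[
[H(t,p)-H(t)]_{\mu\nu}=\frac{1-e^{-ip\omega_{\mu\nu}}}{i\omega_{\mu\nu}}\,P_{\mu\nu}\,.
\]
Linearization in $p$ returns the ordinary power meter studied in \cite{vwt}. Putting $p=0$ in Eq.\ref{ord} and linearizing in $v$ returns Eq.\ref{jor} with $J=P$. Without linearization, $e^{-\beta K(t)}$ solves Eq.\ref{ord} at $p=0$, $v=\beta$. Thus the operator (\ref{kop}) imitates the present rule on one state and at one value of $\lambda$. That suffices for Eq.\ref{je} but not for Eq.\ref{gen}.

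If $p(t)$ is constant, Eq.\ref{cov} reduces our meter to the single-pointer meter of \cite{rcp,sg,th}, which gives only the total work. The offset that restores the Crooks relation for Gaussian pointers was found in \cite{wvt,th}. Integrals like the one in Eq.\ref{ham2}, with a constant counting field, occur in formulas for the characteristic function of work; see e.g.\ \cite{fq}. The argument of Sec.3 is related to \AA berg's treatment of a quantum energy reservoir \cite{ab}. Intermediate observations are also known to be compatible with fluctuation relations when the work is still taken from two projective energy measurements \cite{cth,ds}. To our knowledge, Eqs.\ref{fdr} and \ref{joint} have not been obtained before for a general driven system with the work taken from the continuous record itself.

There is no conflict with the no-go theorems of \cite{pl,hi}. They require the mean reading to equal the energy change of the \emph{unobserved} system. Our Eq.\ref{io} concerns the observed system, whose disturbance is bounded by (\ref{dist}), and our readings contain a known noise.

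\section{Work meter for an unknown Hamiltonian}

\subsection{Construction by retiming the forces}

The coupling (\ref{ham}) involves $K(t)$, and therefore $H_0$. For the full energy, $K=H$, this dependence can be removed. A delay of the whole protocol is conjugate to the total work, as used in \cite{dor,cam} and in the counting of heat \cite{kp}. We apply this idea to each increment separately, letting $\dot H(s)\,ds$ be switched on at the time $t_s=s-p(s)$:
\begin{eqnarray}
H_p(t)=H(0)+\int_{\{s\in[0,\tau]:\ t_s<t\}}\dot H(s)\,ds\,. \label{jit}
\end{eqnarray}
The times $t_s$ need not be in order. Since $\dot H=-\dot h$, the operator $H_p(t)-H_0$ does not depend on $H_0$, and it acts only on the degrees of freedom present in $h$. If $h(t)=x(t)Q$, the meter merely modifies the force $x(t)$.

Let $V_p$ be the propagator of $H_p(t)$. For any interval $(t_-,t_+)$ containing all $t_s$, define
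\[
U[p]=e^{i(t_+-\tau)H(\tau)}\;V_p(t_+,t_-)\;e^{-it_-H(0)}\,.
\]
The outer factors remove the free evolution, so $U[p]$ does not depend on $t_\pm$. Now $H_{p+c}(t)=H_p(t+c)$, and replacing $t_\pm$ by $t_\pm-c$ proves Eq.\ref{cov}. Substituting $s\to\tau-s$ in Eq.\ref{jit} gives $\tilde H_{\tilde p}(t)=H_p(\tau-t)^{\rm T}$ for almost all $t$. The choice $\tilde t_\pm=\tau-t_\mp$ then proves Eq.\ref{tr}. \emph{So this meter also obeys Eq.\ref{fdr} exactly.}

Changing $p(s)$ by $dp$ lets the increment $\dot H(s)\,ds$ act for an extra time $dp$ at the moment $t_s$. By Duhamel's formula, Eq.\ref{duh} remains valid with $P=\dot H$. For the same reason, Eq.\ref{io} holds with $dK_{\rm H}/dt$ at $t=s$ replaced by the Heisenberg operator of $\dot H(s)$ at the time $t_s$. The tape thus records the work of each increment.

The price is that $p$ is unbounded, so this meter is exact only in the limit of long contact. We now show that this cannot be avoided.

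\subsection{Limit on the duration}

Call an apparatus \emph{blind, of duration $\theta$}, if it starts in a fixed state, evolves jointly with the system for a time $\theta$ under $H_0+V(t)$, and is then read. The initial state, $V(t)$ and the reading procedure are independent of $H_0$ and otherwise arbitrary. In particular $V(t)$ includes the drive and may contain instantaneous operations, intermediate measurements and feedback. A model of this kind was used in \cite{abi} to bound thermalization times.

A \emph{blind measurement} is a sequence of such apparatuses for each direction of the protocol, with $\theta=1,2,\dots$ in any fixed unit, whose distributions of $W$ converge. Let $\varepsilon(\theta)$ be their largest total variation distance from the limit, over both directions, all $H_0$ and all initial energy eigenstates. Call the measurement \emph{exact} if, for every $H_0$, the limiting distributions of $W$ obey Eq.\ref{fdr} at the given temperature. We ask for which $\gamma$ an exact blind measurement can have
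\begin{eqnarray}
\varepsilon(\theta)\le C\exp(-e^{\gamma\theta})\,. \label{tail}
\end{eqnarray}
Below, $C$ denotes constants that may change from line to line.

First take the meter (\ref{jit}). Choose $\chi$ with compact support in momentum, so that $|p'(t)|\le p_0$ for some constant $p_0$. For the total reading choose
\[
\phi(W)\propto\int e^{icW}\exp[-\Lambda\cosh\kappa(c+i\beta/4)]\,dc\,,\qquad \Lambda>0\,,\quad 0<\kappa<2\pi T\,.
\]
A shift of the contour by $-i\beta/4$ shows that $\phi$ is $e^{\beta W/4}$ times an even function, so Eq.\ref{g} holds. The density of $c$ is proportional to $\exp[-2\Lambda\cos(\kappa\beta/4)\cosh\kappa c]$, and the cosine is positive.

Run this meter only for $-c_0-p_0\le t\le\tau+c_0+p_0$, so that $\theta=\tau+2p_0+2c_0$. On the component $|c|\le c_0$ the final vector is the ideal one, up to a common phase and free evolution of the system. Hence $\varepsilon(\theta)\le2\,[{\rm Prob}(|c|>c_0)]^{1/2}$, and Eq.\ref{tail} holds for all $\gamma<\kappa/2$. Every $\gamma<\pi T$ is reached in this way, for any protocol.

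Now suppose that some exact blind measurement satisfies Eq.\ref{tail} with $\gamma>\pi T$. It is enough to test it on
\[
H(0)=H_0=\frac{\omega}{2}\,\sigma_z\,,\qquad H(\tau)=\frac12\,(\omega\sigma_z+b\,\sigma_x)\,,
\]
with fixed $b>0$ and unknown real $\omega$. The final levels are $\pm r/2$, where $r=\sqrt{\omega^2+b^2}$.

Fix a bounded set $B$ of readings. Let $a_\pm(\omega)$ be the limiting probability of $W\in B$ for the initial levels $\pm\omega/2$. In the reversed experiment, started from the levels $\pm r/2$, let $\tilde a_\pm(\omega)$ be the limiting mean of $e^{-\beta\tilde W}$ times the indicator of $-\tilde W\in B$. Integrating Eq.\ref{fdr} over $B$ gives
\begin{eqnarray}
e^{\beta\omega/2}a_-+e^{-\beta\omega/2}a_+=e^{\beta r/2}\,\tilde a_-+e^{-\beta r/2}\,\tilde a_+\,. \label{cr}
\end{eqnarray}
We shall continue this equality to complex $\omega=\omega_1+i\omega_2$.

In the interaction picture of $V(t)$ the Hamiltonian is $\omega\sigma_z(t)/2$, with $\|\sigma_z(t)\|=1$. The propagator $U(\omega)$ is therefore entire in $\omega$ and has norm at most $e^{\theta|\omega_2|/2}$. For a bounded function $\Pi$ of the reading, average $U(\bar\omega)^\dagger\Pi\,U(\omega)$ over the initial state of the apparatus. This gives an entire $2\times2$ matrix of norm at most $\|\Pi\|e^{\theta|\omega_2|}$. The finite-$\theta$ versions of $a_\pm$ are diagonal elements of such a matrix. Those of $\tilde a_\pm$ have the form
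\begin{eqnarray}
\tilde a_\pm=\frac12\left(A_0\pm\frac{A_1}{r}\right), \label{aa}
\end{eqnarray}
where $A_0$ and $A_1$ are the traces of such a matrix with $1$ and with $\omega\sigma_z+b\sigma_x$.

Let $d_\theta$ be the increment, from $\theta$ to $\theta+1$, of any of the four entire functions $a_\pm,A_0,A_1$. On the real axis $|d_\theta|\le C(1+|\omega|)\exp(-e^{\gamma\theta})$. The function $d_\theta\,e^{i(\theta+1)\omega}/(\omega+i)$ is bounded in the upper half-plane, so it obeys the maximum principle there. Treating the lower half-plane likewise, we get
\[
|d_\theta(\omega)|\le C(1+|\omega|)\exp[-e^{\gamma\theta}+(\theta+1)|\omega_2|]\,.
\]
Sum over $\theta$, using $\theta Y-e^{\gamma\theta}\le(Y/\gamma)\ln(Y/\gamma)$ with $Y=|\omega_2|+1$. Each of the four limits $G$ is then entire and satisfies
\begin{eqnarray}
\ln|G|\le\gamma^{-1}|\omega_2|\ln(2+|\omega_2|)+C(1+|\omega_2|)+C\ln(2+|\omega_1|)\,. \label{gr}
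\end{eqnarray}
By Eq.\ref{aa} the right side of Eq.\ref{cr} is even in $r$, and hence entire in $\omega$. So Eq.\ref{cr} holds for all complex $\omega$.

We need the following fact. \emph{If $G_1$ and $G_2$ are analytic in the half-plane $\omega_2\ge2b$, obey Eq.\ref{gr} there, and $G_1=e^{-\beta\omega}G_2$, then both vanish.} To prove it, put $\zeta=2-i\omega$. Since $|\zeta|\ge2+\omega_2$ and $|\arg\zeta|<\pi/2$,
\[
\ln|\zeta^{-\zeta/\gamma}|\le-\gamma^{-1}(2+\omega_2)\ln(2+\omega_2)+\frac{\pi|\omega_1|}{2\gamma}\,.
\]
Consider the function $\zeta^{-\zeta/\gamma}e^{\beta\omega/2}G_1=\zeta^{-\zeta/\gamma}e^{-\beta\omega/2}G_2$. Using the first form for $\omega_1<0$ and the second for $\omega_1>0$, we see that it is $O(e^{C\omega_2-a|\omega_1|})$ for any $a<\beta/2-\pi/(2\gamma)$. Because $\gamma>\pi T$, we may take $a>0$. Carlson's theorem \cite{tit} states that a function analytic and of exponential type in a closed half-plane, which decays exponentially in both directions along the boundary, is identically zero. This proves the fact.

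In the half-plane $\omega_2\ge2b$ choose $r=\omega\sqrt{1+b^2/\omega^2}$, so that $r-\omega$ and $1/r$ are bounded. Eq.\ref{cr} reads $G_1=e^{-\beta\omega}G_2$ with
\[
G_1=a_--e^{\beta(r-\omega)/2}\,\tilde a_-\,,\qquad G_2=e^{-\beta(r-\omega)/2}\,\tilde a_+-a_+\,.
\]
Both functions obey Eq.\ref{gr} and therefore vanish:
\[
e^{\beta\omega/2}a_-=e^{\beta r/2}\,\tilde a_-\,,\qquad e^{-\beta\omega/2}a_+=e^{-\beta r/2}\,\tilde a_+\,.
\]
Continue the first equality once around the branch point $\omega=ib$. Its left side is entire and returns to itself. On the right side $r$ changes sign, and by Eq.\ref{aa} we arrive at the right side of the second equality. Hence $a_-=e^{-\beta\omega}a_+$. Applying the same fact again gives $a_\pm\equiv0$. Every bounded set of readings thus has probability zero, which is impossible.

Restoring the units, we conclude that \emph{an exact blind measurement can satisfy Eq.\ref{tail} for every $\gamma<\pi k_BT/\hbar$, and for no $\gamma>\pi k_BT/\hbar$. In particular, no blind apparatus of finite duration obeys the Crooks relation exactly, even for the total work of a two-level system at one temperature.}

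\section{Discussion and summary}

The operators of \cite{k13} secure one formal average, Eq.\ref{je}, and do not respect time reversal. The coupling (\ref{ham}) secures the whole relation (\ref{fdr}) for actual readings, and its extension (\ref{joint}) to other simultaneously observed variables. It is fixed by one demand, that the tape record all the energy received by the system, including the part supplied by the meter.

Exactness, finite duration and independence of $H_0$ cannot be had together. The meter of Sec.4 has the first two properties, and the meter of Sec.5 has the first and the third. The latter reaches the system only through the driven degrees of freedom, and its time of contact approaches the limit set by the rate $\pi k_BT/\hbar$.

Several restrictions remain. The proofs assume a finite-dimensional system and ideal pointers with unbounded scales. The readings contain noise, which by Eq.\ref{del} grows as the disturbance is reduced or the resolution is refined. The borderline case $\gamma=\pi k_BT/\hbar$ is not decided here.

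\section*{References}

\begin{thebibliography}{99}
\bibitem{bk} Bochkov G N and Kuzovlev Yu E 1977 {\it Sov. Phys. JETP} {\bf 45} 125
\bibitem{crooks} Crooks G E 1999 {\it Phys. Rev. E} {\bf 60} 2721
\bibitem{jar} Jarzynski C 1997 {\it Phys. Rev. Lett.} {\bf 78} 2690
\bibitem{cht} Campisi M, H\"anggi P and Talkner P 2011 {\it Rev. Mod. Phys.} {\bf 83} 771
\bibitem{k13} Kuzovlev Yu E 2013 On energy exchange rate and entropy production operators in quantum fluctuation-dissipation relations, arXiv preprint
\bibitem{k05} Kuzovlev Yu E 2005 arXiv:cond-mat/0501630
\bibitem{vwt} Venkatesh B P, Watanabe G and Talkner P 2015 arXiv:1503.03228
\bibitem{bs} Beyer K and Strunz W T 2024 arXiv:2408.13417
\bibitem{ehr} Elouard C, Hovhannisyan K and Rubino G 2026 arXiv:2607.02652
\bibitem{cep} Cepollaro C, Chughtai D, Spalvieri A, Huber M and Rolandi A 2026 arXiv:2607.20602
\bibitem{nk} Nazarov Yu V and Kindermann M 2003 {\it Eur. Phys. J. B} {\bf 35} 413
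\bibitem{rcp} Roncaglia A J, Cerisola F and Paz J P 2014 {\it Phys. Rev. Lett.} {\bf 113} 250601
\bibitem{sg} Solinas P and Gasparinetti S 2015 arXiv:1504.01574
\bibitem{th} Talkner P and H\"anggi P 2015 arXiv:1512.02516
\bibitem{wvt} Watanabe G, Venkatesh B P and Talkner P 2014 arXiv:1402.5704
\bibitem{fq} Funo K and Quan H T 2018 {\it Phys. Rev. Lett.} {\bf 121} 040602
\bibitem{ab} \AA berg J 2018 {\it Phys. Rev. X} {\bf 8} 011019
\bibitem{cth} Campisi M, Talkner P and H\"anggi P 2011 arXiv:1101.2404
\bibitem{ds} Di Stefano P G, Alonso J J, Lutz E, Falci G and Paternostro M 2017 arXiv:1704.00574
\bibitem{pl} Perarnau-Llobet M, B\"aumer E, Hovhannisyan K V, Huber M and Ac\'in A 2017 {\it Phys. Rev. Lett.} {\bf 118} 070601
\bibitem{hi} Hovhannisyan K V and Imparato A 2024 {\it Quantum} {\bf 8} 1336
\bibitem{dor} Dorner R, Clark S R, Heaney L, Fazio R, Goold J and Vedral V 2013 {\it Phys. Rev. Lett.} {\bf 110} 230601
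\bibitem{cam} Campisi M, Blattmann R, Kohler S, Zueco D and H\"anggi P 2013 arXiv:1307.2371
\bibitem{kp} Kindermann M and Pilgram S 2004 {\it Phys. Rev. B} {\bf 69} 155334
\bibitem{abi} Abiuso P, Rolandi A, Calsamiglia J, Sekatski P and Perarnau-Llobet M 2025 arXiv:2506.19188
\bibitem{tit} Titchmarsh E C 1939 {\it The Theory of Functions} 2nd edn (Oxford: Oxford University Press) Sec.\ 5.8
\end{thebibliography}

\end{document}
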